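\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Transversals to larger families]{Transversals to larger families with the colorful intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen found the largest dimension in which the colorful intersection property forces a $k_i$-transversal to one of $n$ families of $k_i+2$ convex sets. We extend his theorem to families of arbitrary sizes. The resulting dimension is optimal for two families of sizes $k_1+3$ and $k_2+2$. The same method shows that the dimension in Corollary 7 of Montejano and Karasev, which Holmsen asked about, is not optimal in general. We also prove that for $n$ sufficiently large families the optimal dimension for a $k$-transversal is exactly $n+k-1$.
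\end{abstract}

\maketitle

\section{Introduction}

Finite nonempty families $F_1,\dots,F_n$ of convex sets in $\R^d$ have the {\em colorful intersection property} if every $n$ sets, one from each family, share a point. Members of a family may be repeated. A {\em $k$-transversal} to a family is an affine flat of dimension at most $k$ that meets all of its members.

\smallskip

Fix integers $k_i\geq 0$ and $r_i\geq 1$, and consider families of sizes
\[|F_i| = k_i+r_i+1 \qquad (1\leq i\leq n).\]
Let $D$ be the largest $d$ for which the colorful intersection property in $\R^d$ guarantees that some $F_i$ has a $k_i$-transversal. The guarantee then holds in every smaller dimension as well. When all $k_i=k$ and all $r_i=r$ we write $D=D_n(k,r)$. Projecting to $\R^{n-1}$ and using the colorful Helly theorem \cite{barany} gives
\begin{equation}\label{eq:helly}
D_n(k,r)\geq n+k-1.
\end{equation}

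For the smallest families the problem is solved. Strengthening a theorem of Montejano and Karasev \cite[Theorem 8]{mk}, Holmsen \cite{holmsen} proved that
\begin{equation}\label{eq:holmsen}
D=(k_1+1)+\cdots+(k_n+1)-1 \qquad \text{if } r_1=\cdots=r_n=1.
\end{equation}
Much less is known for larger families. In the case of equal parameters, Corollary 7 of \cite{mk} states that
\begin{equation}\label{eq:mk}
D_n(k,n-1)\geq n+k-1+\left\lfloor \frac{k}{n-1}\right\rfloor,
\end{equation}
and Holmsen asked for the optimal dimension in that corollary. Dobbins, Holmsen and Lee \cite{dhl} later deduced from a Tverberg-type theorem that
\begin{equation}\label{eq:dhl}
D_n(k,r)\geq \left\lceil \frac{n(k+1)}{r}\right\rceil-1 \qquad \text{if $r+1$ is a prime power.}
\end{equation}
For $r\geq n$, neither \eqref{eq:dhl} nor the general Schubert class criterion of \cite[Theorem 5]{mk} improves on \eqref{eq:helly}, and we know of no earlier result that does.

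\smallskip

Our main theorem applies to families of all sizes. Here is a small instance:

\smallskip

{\em If each of 5 red convex sets in $\R^4$ meets each of 4 blue convex sets, then some 2-dimensional plane meets all the sets of one color. In $\R^5$ this is false.}

\smallskip

For positive integers $r$ and $m$ define
\[
g_r(m)=\begin{cases}
\lfloor \log_2 m\rfloor & \text{if } m<2^r,\\[2pt]
r+\lfloor (m-2^r)/r\rfloor & \text{if } m\geq 2^r.
\end{cases}
\]
In particular, $g_1(m)=m-1$ and $g_2(m)=\lfloor m/2\rfloor$.

\begin{theorem}\label{main}
For $1\leq i\leq n$ let $F_i$ be a family of $k_i+r_i+1$ convex sets in $\R^d$, and put $m_i=\lfloor |F_i|/r_i\rfloor$. If the families have the colorful intersection property and
\[d\leq k_1+g_{r_1}(m_2)+\cdots+g_{r_1}(m_n),\]
then some $F_i$ has a $k_i$-transversal.
\end{theorem}

A variant of the argument applies to the setting of \eqref{eq:mk}.

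\begin{theorem}\label{cor7}
Let $n\geq 2$ and $m=\lfloor (k+n)/(n-1)\rfloor$. For every integer $c$ with $1\leq c\leq \log_2 m$,
\[D_n(k,n-1)\geq k+(n-1)c+m-2^c.\]
\end{theorem}

\begin{remark*} The two theorems compare with the earlier bounds as follows.
\begin{enumerate}[(a)]
\item If every $r_i=1$, then $g_1(m_i)=k_i+1$, and Theorem \ref{main} is Holmsen's theorem.
\item If $r\geq n\geq 2$, then Theorem \ref{main} improves on \eqref{eq:helly} as soon as $k\geq 3r-1$. For instance, with 8 red and 8 blue sets one color has a $5$-transversal in $\R^7$. For fixed $n$ and $r$ the improvement is linear in $k$:
\[D_n(k,r)\geq \Big(1+\frac{n-1}{r^2}\Big)k-O(1).\]
\item Since $m\geq 1+\lfloor k/(n-1)\rfloor$, the bound of Theorem \ref{cor7} exceeds \eqref{eq:mk} by at least $(n-1)(c-1)+1-2^c$. Taking $c=2$, we see that \eqref{eq:mk} is not optimal whenever $n\geq 5$ and $k\geq 3n-4$. For $k\geq n^2$ we may take $c=\lfloor\log_2(n-1)\rfloor$, which gains a term of order $n\log n$. Also $D_4(8,3)\geq 14$, where \eqref{eq:mk} gives $13$.
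\item If $2\leq r\leq n-2$, $r+1$ is a prime power and $k$ is large, then \eqref{eq:dhl} remains stronger than Theorem \ref{main}.
\end{enumerate}
\end{remark*}

The next result shows that Theorem \ref{main} is optimal, or nearly so, when one of the families in Holmsen's theorem receives one more set.

\begin{theorem}\label{sharp}
Let $n\geq 2$, let $|F_1|=k_1+3$, and let $|F_i|=m_i=k_i+2$ for $i\geq 2$. Put
\[\Delta=\max\Big\{\,k_1+\sum_{i=2}^n\Big\lfloor \frac{m_i}{2}\Big\rfloor,\;\; \Big\lceil \frac{k_1}{2}\Big\rceil-1+\sum_{i=2}^n(m_i-1)\Big\}.\]
Then $\Delta\leq D\leq \Delta+n-2$. Moreover, $D=\Delta$ if $|F_1|\leq \max_{i\geq 2} m_i$, and also if $|F_1|\geq \sum_{i\geq 2} m_i$ and at most one of $m_2,\dots,m_n$ is odd. In particular, for two families of sizes $k_1+3$ and $k_2+2$,
\[D=\max\big\{\,k_1+1+\lfloor k_2/2\rfloor,\;\; k_2+\lceil k_1/2\rceil\,\big\}.\]
\end{theorem}

Finally, we determine the optimal dimension when the sizes are unrestricted.

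\begin{theorem}\label{large}
For all $n\geq 1$ and $k\geq 0$ there are $n$ finite families of convex sets in $\R^{n+k}$ that have the colorful intersection property and none of which has a $k$-transversal. Hence $D_n(k,r)=n+k-1$ for all sufficiently large $r$.
\end{theorem}

The case $k=0$ is the familiar example of parallel hyperplanes. The case $n=2$, $k=1$ follows from an example of five pairwise intersecting sets in $\R^3$ in \cite[Section 8.1]{bk}.

\smallskip

The proof of Theorem \ref{main} starts from Holmsen's idea of choosing separating hyperplanes antipodally. We let each family supply several hyperplanes that cross one another, and we parametrize these by a complex studied in \cite{dhl}. The intersections of the hyperplanes form a continuous family of transversals to $F_1$. To this family we apply the degeneracy class used by Montejano and Karasev \cite[Theorem 1]{mk}.

\smallskip

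Throughout, the {\em defect} of a family $F$ is the largest dimension of the space of affine dependencies of a selection $(p_C)_{C\in F}$, where $p_C\in C$. Thus a family of $k+r+1$ sets has no $k$-transversal if and only if its defect is less than $r$.

\section{Optimality of dimension}

We begin with the constructions. They do not depend on the later sections, and the only result we borrow is Theorem \ref{main}, for the lower bound in Theorem \ref{sharp}.

\subsection*{One additional set}
The following example is the main step.

\begin{lemma}\label{example}
Let $b_1,\dots,b_q$ be positive integers with sum $N\geq 2$. In dimension $N+\lfloor N/2\rfloor-2$ there are families $R,B_1,\dots,B_q$ with the colorful intersection property such that $R$ has $N$ members and defect at most $1$, and each $B_i$ has $b_i$ members and defect $0$.
\end{lemma}

\begin{proof}
Partition $[N]$ into blocks $I_1,\dots,I_q$ with $|I_i|=b_i$, and let $e_1,\dots,e_N$ be the standard basis of $\R^N$. Put $u=\lfloor N/2\rfloor-1$. We will choose points $z_1,\dots,z_N\in\R^u$ and then a number $\varepsilon>0$. For $j\in I_i$ and $\lambda\in I_1\times\cdots\times I_q$ define
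\[x(j,\lambda)=\big(e_j+e_{\lambda_i}+\varepsilon(e_{\lambda_1}+\cdots+e_{\lambda_q}),\; z_j\big)\in\R^N\times\R^u.\]
The first $N$ coordinates always sum to $2+q\varepsilon$, so these points lie in an affine space of dimension $N-1+u$, as required. For $j\in[N]$, the $j$th member of $R$ is the convex hull of all the points $x(j,\lambda)$. For $l\in I_i$, the $l$th member of $B_i$ is the convex hull of all the points $x(j,\lambda)$ with $\lambda_i=l$. The points $x(j,\lambda)$ witness the colorful intersection property.

\smallskip

Given $\sigma\in\{\pm1\}^{I_i}$, consider the linear functional $\sum_{l\in I_i}\sigma_l x_l$. At a point $x(j,\lambda)$ with $\lambda_i=l$ its value is $\sigma_j+(1+\varepsilon)\sigma_l$ if $j\in I_i$, and $\varepsilon\sigma_l$ otherwise. So it has sign $\sigma_l$ on the $l$th member of $B_i$. If a selection from $B_i$ had a nonzero dependency, then choosing $\sigma$ to agree with its signs would give a contradiction. Hence $B_i$ has defect $0$.

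\smallskip

It suffices to arrange that $R$ has defect at most $1$ when $\varepsilon=0$. By compactness the same will then hold for all small $\varepsilon>0$. When $\varepsilon=0$, a selection from $R$ has the form
\[p_j=\Big(e_j+\sum_l\mu_{jl}e_l,\; z_j\Big),\qquad \mu_{jl}\geq 0,\quad \sum_l\mu_{jl}=1.\]
Two independent dependencies of this selection give vectors $a_1,\dots,a_N$ that span $\R^2$ and satisfy
\begin{equation}\label{eq:dep}
a_l=-\sum_j\mu_{jl}a_j\quad (l\in[N]),\qquad\qquad \sum_j a_j\otimes z_j=0.
\end{equation}
The first equations give $\|a_l\|\leq\sum_j\mu_{jl}\|a_j\|$ in the Euclidean norm. Summed over $l$, the two sides are equal, so equality holds for every $l$. Consequently, if $a_j\neq 0$ and $\mu_{jl}>0$, then $a_l$ is a negative multiple of $a_j$.

Group the indices $j$ with $a_j\neq0$ into classes according to the line spanned by $a_j$. Summing the first equations of \eqref{eq:dep} over the indices $l$ in a class $A$, we obtain $\sum_{l\in A}a_l=-\sum_{j\in A}a_j$. Thus the vectors in each class sum to zero. There are at least two classes, each with at least two elements, and this is impossible if $N\leq 3$.

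For $N\geq 4$ we count parameters. Fix the classes. After a linear transformation of $\R^2$, a prescribed vector of the first class is $(1,0)$ and a prescribed vector of the second class is $(0,1)$. Each of these two classes $A$ then depends on $|A|-2$ parameters. Any other class $A$ depends on $|A|$ parameters: one for its line and $|A|-1$ for the vectors on it. This makes at most $N-4$ parameters in all. For each value of the parameters, the last equation in \eqref{eq:dep} imposes $2u\geq N-3$ independent linear conditions on $(z_1,\dots,z_N)$. The tuples for which \eqref{eq:dep} has such a solution therefore lie in finitely many semialgebraic sets of dimension less than $Nu$. We choose $(z_1,\dots,z_N)$ outside these sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $N=|F_1|=k_1+3$ and $M=m_2+\cdots+m_n$. Theorem \ref{main} shows that $D$ is at least the first term in the definition of $\Delta$. With the roles of $F_1$ and $F_2$ exchanged, it gives
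\[D\geq k_2+\big(\lfloor N/2\rfloor-1\big)+\sum_{i=3}^n(m_i-1),\]
which is the second term.

\smallskip

For the upper bound we need families with the colorful intersection property such that $F_1$ has defect at most $1$ and the others have defect $0$. One can add a member to a family $F_i$ at the cost of one dimension. Replace each $C\in F_i$ by $C\times\{0\}$, add the member $\R^d\times\{1\}$, and replace each member $C$ of the other families by $C\times\R$. This preserves the colorful intersection property and increases no defect.

Let $J\subset\{2,\dots,n\}$, and choose integers $1\leq b_i\leq m_i$ for $i\in J$ whose sum $N'$ satisfies $2\leq N'\leq N$. Start with the example of Lemma \ref{example} for these $b_i$, taking $F_1=R$ and $F_i=B_i$ for $i\in J$. For each remaining $i$, let $F_i$ consist of the whole space alone. Now add members until all the families have the prescribed sizes. We arrive at a counterexample in dimension
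\[N'+\lfloor N'/2\rfloor-2+(N-N')+\sum_{i\in J}(m_i-b_i)+\sum_{i\in\{2,\dots,n\}\setminus J}(m_i-1).\]
Therefore
\begin{equation}\label{eq:upper}
D\leq k_1-\lceil N'/2\rceil+|J|+\sum_{i=2}^n(m_i-1).
\end{equation}

If $N\geq M$, take $J=\{2,\dots,n\}$ and $b_i=m_i$. Then \eqref{eq:upper} reads $D\leq k_1+\lfloor M/2\rfloor$. This exceeds the first term of $\Delta$ by at most $\lfloor (n-1)/2\rfloor\leq n-2$, and it equals that term if at most one $m_i$ is odd.

If $N\leq M$, take a smallest set $J$ with $\sum_{i\in J}m_i\geq N$. Then $|J|\leq N$, so we can choose the $b_i$ with $N'=N$. Now the right side of \eqref{eq:upper} exceeds the second term of $\Delta$ by $|J|-1\leq n-2$. If $N\leq\max_{i\geq 2} m_i$, then $|J|=1$.
\end{proof}

\subsection*{Large families}
The next construction is modeled on the ``Venetian blind'' method of geometric measure theory; see for instance \cite{falconer}.

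\begin{proof}[Proof of Theorem \ref{large}]
Let $d=n+k$, and let $G$ be the Grassmannian of $n$-dimensional linear subspaces of $\R^d$. A {\em patch} is a pair $(U,y)$, where $U\subset G$ is nonempty and compact and $y:U\to\R^d$ is a continuous map with $y(V)\in V$. Call patches $(U_1,y_1),\dots,(U_n,y_n)$ {\em independent} if $y_1(V_1),\dots,y_n(V_n)$ are linearly independent for all $V_1\in U_1,\dots,V_n\in U_n$.

\begin{claim*}
There are finite collections of patches $P_1,\dots,P_n$ such that the domains in each $P_i$ cover $G$, and any $n$ patches, one from each $P_i$, are independent.
\end{claim*}

For any $V_1,\dots,V_n\in G$, some linear map $\R^d\to\R^n$ is injective on each $V_i$, and this is an open condition. By the compactness of $G^n$ and the Lebesgue number lemma, there are linear maps $\pi_1,\dots,\pi_T:\R^d\to\R^n$ and a finite cover $\mathcal U$ of $G$ by nonempty compact sets with the following property: for any $U_1,\dots,U_n\in\mathcal U$, some $\pi_s$ is injective on every $V\in U_1\cup\dots\cup U_n$. We begin with $P_i=\{(U,0):U\in\mathcal U\}$ and modify these collections in $T$ rounds.

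In round $s$ we fix $\delta>0$ and replace every patch $(U,y)$ for which $\pi_s$ is injective on all $V\in U$. Cover $U$ by finitely many nonempty compact subsets $U'$ on which $\pi_s\circ y$ varies by less than $\delta$. For each $U'$ pick $w\in\R^n$ within distance $\delta$ of $\pi_s(y(U'))$, and for $V\in U'$ let $y'(V)$ be the unique vector in $V$ with $\pi_s(y'(V))=w$. The patches $(U',y')$ take the place of $(U,y)$. We pick the vectors $w$, one for each new patch in each collection, so that any $n$ of them are linearly independent. Then any $n$ new patches from different collections are independent.

The maps $(\pi_s|_V)^{-1}$ are uniformly bounded for $V\in U$, so $y'-y=O(\delta)$ uniformly on $U'$. By compactness, independence of patches survives small uniform perturbations. We may therefore choose $\delta$ so small that, whenever $n$ patches from different collections were independent before the round, so are any of their descendants after it.

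Now take one patch from each of the final collections. They descend from sets $U_1,\dots,U_n\in\mathcal U$, and some $\pi_s$ is injective on every $V\in U_1\cup\dots\cup U_n$. All $n$ of their ancestors were replaced in round $s$. They became independent then and remained so. This proves the claim.

\smallskip

Let $Y_i=\{\pm y(V):(U,y)\in P_i,\ V\in U\}$. These sets are compact, and any vectors $y_1\in Y_1,\dots,y_n\in Y_n$ are linearly independent. So there is a closed ball $Q$ that contains a solution of every system $y_1\cdot x=\cdots=y_n\cdot x=1$ with $y_i\in Y_i$. Put
\[C(y)=\{x\in Q: y\cdot x=1\}.\]
The infinite families $\{C(y):y\in Y_i\}$ have the colorful intersection property.

Let $\Phi$ be a $k$-dimensional flat and $V\in G$ the orthogonal complement of its direction. Each $Y_i$ contains a pair $\pm y$ of vectors in $V$. Since $y\cdot x$ is constant on $\Phi$, the flat misses $C(y)$ or $C(-y)$. The $k$-flats that meet $Q$ form a compact space, and missing a given compact set is an open condition. Hence each family has a finite subfamily with no $k$-transversal. Repeating members gives these subfamilies any sufficiently large common size, and the last assertion of the theorem follows from \eqref{eq:helly}.
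\end{proof}

\section{Two geometric lemmas}

Call a family {\em separated} if, for every partition into two nonempty parts, some hyperplane strictly separates the members of one part from those of the other. The first lemma combines the pigeonhole principle with a form of Radon's lemma noted by Goodman and Pollack \cite{gp}; see also \cite[Lemma 2]{holmsen}.

\begin{lemma}\label{subfamily}
A family $F$ of at least $r$ nonempty compact convex sets with defect less than $r$ has a separated subfamily of size $\lfloor |F|/r\rfloor$.
\end{lemma}

\begin{proof}
Take $r$ disjoint subfamilies of this size. Suppose one of them is not separated. By compactness, it has a partition into two parts whose convex hulls meet. Since the members are convex, a common point is a convex combination of one point from each member of the first part, and likewise for the second part. This gives a selection from the subfamily with a nonzero affine dependency. If this happened in all $r$ subfamilies, we would obtain one selection from $F$ with $r$ nonzero dependencies whose supports are disjoint. Then $F$ would have defect at least $r$.
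\end{proof}

The second lemma turns a separated family into a continuous family of crossing hyperplanes. We need the following complex. Its vertices are the surjections $\varphi:[m]\to[q]$, and a set $\tau$ of surjections is a face if for every $\omega\in[q]$ there is an $l\in[m]$ with $\varphi(l)=\omega$ for all $\varphi\in\tau$. Dobbins, Holmsen and Lee \cite[Sections 2.1 and 3]{dhl} proved that this complex, denoted $K_{m,q}$, is $(m-q-1)$-connected for $m>q\geq 1$. For $m=q$ it is nonempty, that is, $(-1)$-connected.

\begin{lemma}\label{crossing}
Let $\{B_1,\dots,B_m\}$ be a separated family in $\R^d$. Let $c\geq 1$ and $e_1,\dots,e_c\geq 0$ be integers with $e_1+\cdots+e_c\leq m-2^c$. Then there are affine functions $\ell_1^b,\dots,\ell_c^b$ on $\R^d$, depending continuously on $b\in S^{e_1}\times\cdots\times S^{e_c}$, with the following properties.
\begin{enumerate}[\rm (i)]
\item Replacing $b_v$ by $-b_v$ changes the sign of $\ell^b_v$ and leaves the other functions unchanged.
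\item For every $b$ and every $\omega\in\{\pm1\}^c$ there is a member $B_l$ on which $\omega_v\ell_v^b>0$ for all $v\in[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $[2^c]$ with the group $\Gamma=\{\pm1\}^c$, which then acts simplicially on $K=K_{m,2^c}$ by multiplication. The product of spheres is a free $\Gamma$-CW complex of dimension at most $m-2^c$. By the connectivity of $K$, an equivariant map $f$ from this product to $K$ can be built one orbit of cells at a time.

For each nonconstant $\sigma\in\{\pm1\}^m$ choose an affine function $\ell_\sigma$ that has sign $\sigma_l$ on $B_l$ for every $l$, and do this so that $\ell_{-\sigma}=-\ell_\sigma$. The coordinates $\varphi_1,\dots,\varphi_c$ of a vertex $\varphi$ of $K$ are nonconstant sign vectors. Assign the tuple $(\ell_{\varphi_1},\dots,\ell_{\varphi_c})$ to $\varphi$, extend affinely over the faces of $K$, and compose with $f$. Property (i) follows from equivariance.

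For (ii), let $\tau$ be a face containing $f(b)$, and choose $l$ with $\varphi(l)=\omega$ for all $\varphi\in\tau$. Then $\omega_v\ell_{\varphi_v}>0$ on $B_l$ for all $\varphi\in\tau$ and all $v$. These inequalities pass to convex combinations.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{cor7}}

Cohomology is taken with coefficients in $\F_2$, and $w_q$ denotes the $q$th Stiefel--Whitney class \cite{ms}, with $w_q=0$ for $q<0$. The next lemma is a standard consequence of the Thom--Porteous formula \cite{porteous}. It has a short direct proof.

\begin{lemma}\label{porteous}
Let $k,t\geq 0$ and $r\geq 1$. Let $E$ be a real vector bundle of rank $k+1+t$ over a finite CW complex $X$, with continuous sections $s_1,\dots,s_{k+r+1}$. If
\[\det\big(w_{t+j-i}(E)\big)_{1\leq i,j\leq r}\neq 0,\]
then over some point of $X$ the sections span a space of dimension at most $k+1$.
\end{lemma}

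\begin{proof}
For $1\leq i\leq r$, let $Z_i\cong\R P^{k+i}$ be the projective space of the coordinate subspace $\R^{k+i+1}\subset\R^{k+r+1}$. Let $L_i$ be its tautological line bundle and $y_i=w_1(L_i)$. Over $X\times Z_1\times\cdots\times Z_r$, consider the bundle
\[\bigoplus_{i}\operatorname{Hom}(L_i,E)\;\oplus\;\bigoplus_{i<j}(L_i\otimes L_j)^*.\]
It has a section whose components are the maps $a\mapsto\sum_l a_ls_l$ on the $L_i$ and the inner products on the $L_i\otimes L_j$. A zero of this section gives $r$ nonzero, pairwise orthogonal linear dependencies of the $s_l$ over one point of $X$, which is what we want.

The top Stiefel--Whitney class of the bundle is
\[\prod_{i}\Big(\sum_{q=0}^{k+1+t} w_q(E)\,y_i^{k+1+t-q}\Big)\cdot\prod_{i<j}(y_i+y_j).\]
By the Vandermonde identity, the last product equals $\sum_{\pi}\prod_i y_i^{\pi(i)-1}$, where $\pi$ runs over the permutations of $[r]$. So the coefficient of $\prod_i y_i^{k+i}$ is $\sum_\pi\prod_i w_{t+\pi(i)-i}(E)$, which is the given determinant. By the K\"unneth formula the top class is nonzero, and hence the section has a zero.
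\end{proof}

We write $s_\lambda$ for a Schur polynomial and $h_q$ for a complete homogeneous symmetric polynomial. The partition with $r$ parts equal to $t$ is denoted $(t^r)$. The identities we use can be found in \cite[Chapter I]{macdonald}. Both theorems come from the following statement, in which $m_i=\lfloor (k_i+r_i+1)/r_i\rfloor$ as before.

\begin{proposition}\label{schur}
Let $r=r_1$ and $t\geq 0$. For $2\leq i\leq n$ let $X_i$ be a set of $c_i\geq 0$ variables, these sets being disjoint. Suppose that $s_{(t^r)}(X_2,\dots,X_n)$ contains, with odd coefficient, a monomial whose degree in $X_i$ is at most $m_i-2^{c_i}$ for every $i\geq 2$. Then
\[D\geq k_1+t+c_2+\cdots+c_n.\]
\end{proposition}

\begin{proof}
Put $k=k_1$, $c=c_2+\cdots+c_n$ and $d=k+t+c$. Suppose that $F_1,\dots,F_n$ have the colorful intersection property in $\R^d$ and that no $F_i$ has a $k_i$-transversal. Choose a point in each colorful intersection, and replace every set by the convex hull of the chosen points that it contains. We may thus assume that all the sets are compact. Each $F_i$ has defect less than $r_i$, so by Lemma \ref{subfamily} it has a separated subfamily of size $m_i$. Next, replace the members of $F_1$ by small open convex neighborhoods. By compactness, $F_1$ still has no $k$-transversal.

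\smallskip

Number the variables $x_1,\dots,x_c$, and let $x_1^{e_1}\cdots x_c^{e_c}$ be the given monomial. For each $i\geq 2$ with $c_i\geq 1$, apply Lemma \ref{crossing} to the separated subfamily of $F_i$, using the exponents of the variables in $X_i$. Together these give an affine map
\[\ell^b=(\ell^b_1,\dots,\ell^b_c):\R^d\to\R^c\]
that depends continuously on $b\in S^{e_1}\times\cdots\times S^{e_c}$ and has property (i) of that lemma.

\begin{claim*}
For every $b$ and every $C\in F_1$, the origin is an interior point of $\ell^b(C)$.
\end{claim*}

Fix $\omega\in\{\pm1\}^c$. By property (ii), each $F_i$ with $i\geq 2$ has a member on which the functions belonging to $X_i$ have the signs prescribed by $\omega$. These $n-1$ members have a common point in $C$. So the convex set $\ell^b(C)$ meets every open orthant of $\R^c$. Any nonzero linear functional is negative on some open orthant, so $\ell^b(C)$ lies in no closed halfspace bounded by a hyperplane through the origin. The claim follows. (For two lines in the plane, this observation also appears in \cite[Section 3]{gr}.)

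\smallskip

By the claim, $\ell^b$ is surjective, and $\Phi_b=(\ell^b)^{-1}(0)$ is a flat of dimension $k+t$ that meets every member of $F_1$. By (i), it depends only on the image of $b$ in
\[X=\R P^{e_1}\times\cdots\times\R P^{e_c},\qquad H^*(X)=\F_2[x_1,\dots,x_c]/(x_1^{e_1+1},\dots,x_c^{e_c+1}).\]
Let $E_b\subset\R^{d+1}$ be the linear span of $\Phi_b\times\{1\}$. These spaces form a bundle $E$ of rank $k+1+t$ over $X$. The homogenized functions $\ell_v^b$ identify the quotient $\R^{d+1}/E$ with the sum of the tautological line bundles of the $c$ factors. Hence $w(E)=\prod_v(1+x_v)^{-1}$, so $w_q(E)=h_q(x_1,\dots,x_c)$. The Jacobi--Trudi identity now gives
\[\det\big(w_{t+j-i}(E)\big)_{1\leq i,j\leq r}=s_{(t^r)}(x_1,\dots,x_c).\]
This class is nonzero, because it contains the monomial $x_1^{e_1}\cdots x_c^{e_c}$.

\smallskip

For each $C\in F_1$ there is a point $p_C(b)\in C\cap\Phi_b$ depending continuously on $b\in X$. Indeed, $C$ is open, so near any $b_0$ we can use the orthogonal projection to $\Phi_b$ of a fixed point of $C\cap\Phi_{b_0}$. Since $C\cap\Phi_b$ is convex, a partition of unity glues these local choices.

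The vectors $(p_C(b),1)$ form $k+r+1$ sections of $E$. By Lemma \ref{porteous}, for some $b$ they span a space of dimension at most $k+1$. The points $p_C(b)$ then lie in a flat of dimension at most $k$, and this flat is a $k$-transversal to $F_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=r_1$. For $i\geq 2$ put
\[c_i=\min\{r,\lfloor\log_2m_i\rfloor\},\qquad t_i=g_r(m_i)-c_i.\]
Then $0\leq rt_i\leq m_i-2^{c_i}$, and $t_i=0$ unless $c_i=r$. Let $T_j=t_j+\cdots+t_n$. We show, by downward induction on $j$, that
\[s_{(T_j^r)}(X_j,\dots,X_n)\]
contains, with odd coefficient, a monomial of degree $rt_i$ in $X_i$ for every $i\geq j$. The theorem then follows from Proposition \ref{schur} with $t=T_2$.

For $j=n+1$ the polynomial is $1$. For the inductive step, write $\lambda=(T_j^r)$ and $Y=X_{j+1}\cup\dots\cup X_n$, and use
\[s_\lambda(X_j,Y)=\sum_{\mu\subset\lambda} s_\mu(X_j)\,s_{\lambda/\mu}(Y).\]
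The nonzero polynomials $s_\mu(X_j)$ have distinct leading monomials, each with coefficient $1$. They are therefore linearly independent modulo $2$, and it is enough to find one term of the sum with a nonzero component of the required degrees. Take $\mu=(t_j^r)$. Then $s_\mu(X_j)$ has degree $rt_j$, and it is nonzero because $c_j=r$ or $t_j=0$. The skew shape $\lambda/\mu$ is a rectangle, so $s_{\lambda/\mu}(Y)=s_{(T_{j+1}^r)}(Y)$. The induction hypothesis applies to this factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cor7}]
Here $r=n-1$ and every $m_i$ equals $m$. Let $c_i=c$ for all $i\geq 2$, and let $t=m-2^c$. Pick one variable $\xi_i$ from each of the $r$ sets $X_i$. When all other variables are set to zero, $s_{(t^r)}$ becomes $(\xi_2\cdots\xi_n)^t$. So this monomial has coefficient $1$, and Proposition \ref{schur} applies.
\end{proof}

\section{Final remarks}

Theorem \ref{cor7} shows that \eqref{eq:mk} is not the answer to Holmsen's question, but we have not determined $D_n(k,n-1)$. Our examples do give an upper bound. Theorem \ref{sharp} with $k_1=k_2=k$ provides two families without $k$-transversals in dimension $2(k+1)-\lceil k/2\rceil$. Take the product of $\lfloor n/2\rfloor$ copies of this space, with a further factor $\R^{k+1}$ containing $k+2$ affinely independent points if $n$ is odd. Pulling each family back to the product and repeating members as needed, we get
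\[D_n(k,r)\leq n(k+1)-1-\lfloor n/2\rfloor\,\lceil k/2\rceil \qquad (r\geq 2).\]
For three families of five sets, the example singled out in \cite{holmsen}, this and \eqref{eq:mk} leave $5\leq D_3(2,2)\leq 7$.

\smallskip

We also do not know whether the function $g_r$ in Theorem \ref{main} has the right growth for $r\geq 3$, or whether anything is lost when Lemma \ref{subfamily} discards all but one of $r$ subfamilies. The second issue arises already for two families of $k+3$ sets, where Theorems \ref{main} and \ref{sharp} give
\[k+\left\lfloor\frac{k+3}{4}\right\rfloor\leq D_2(k,2)\leq k+1+\left\lfloor \frac k2\right\rfloor.\]

\smallskip

{\em Question.} Is $D_2(k,2)=k+1+\lfloor k/2\rfloor$ for every $k$?

\end{document}
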